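\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage{fullpage}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\ENT}{\mathsf{Ent}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tls}{t_{\operatorname{LS}}}
\newcommand{\trel}{t_{\operatorname{rel}}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The log-Sobolev constant of a random monotone set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the logarithmic Sobolev constant of the walk censored to a uniformly random monotone subset of $\{0,1\}^n$, up to an additive error that tends to zero. Santos, Tripathi and Youssef proved that this constant is of order $n$. We show that with high probability it equals
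\[
4\log 2\,\Big(n+\sqrt{2n}-\tfrac12\log_2 n+\tfrac52+\sigma_n\Big)+o(1),
\]
where $\sigma_n=0$ for even $n$, and $\sigma_n$ is an explicit, asymptotically uniform sign for odd $n$. We also prove that a monotone set of fixed density lying between two Hamming caps at distance $K$ has logarithmic Sobolev constant $O(Kn)$. This is optimal, and it replaces a bound exponential in $K$.

The proof of the expansion splits a function according to its size. The small values are treated by a reflection in the middle layer, the intermediate ones by a Faber--Krahn inequality, and the largest ones by a reduction to stars centered at the lowest points of the set.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Boolean cube $\Omega_n=\{0,1\}^n$ is one of the few graphs whose logarithmic Sobolev constant is known exactly \cite{Gross,DSC}. The computation uses the product structure, which is lost when the cube is conditioned on an event. This paper concerns conditioning on a \emph{monotone} set $A\subseteq\Omega_n$, that is, a set closed under changing zeros into ones.

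The \emph{censored walk} on $A$ resamples a uniformly chosen coordinate and rejects the move if it leaves $A$. It is reversible for the uniform measure $\pi_A$, with Dirichlet form
\[
\Ecal_A(f,f)=\frac1{2n|A|}\sum_{\{x,y\}\subseteq A,\ x\sim y}(f(x)-f(y))^2 ,
\]
where $x\sim y$ means that $x$ and $y$ differ in one coordinate. The logarithmic Sobolev constant $\tls(A)$ and the relaxation time $\trel(A)$ are the best constants in
\[
\Ent_{\pi_A}(f^2)\le \tls(A)\,\Ecal_A(f,f),\qquad \var_{\pi_A}(f)\le \trel(A)\,\Ecal_A(f,f).
\]
For the full cube, $\tls(\Omega_n)=2n$ and $\trel(\Omega_n)=n$.

Ding and Mossel \cite{DM} asked whether the censored walk mixes in $O(n\log n)$ steps when $A$ has density bounded below. For such sets, Fei and Ferreira Pinto Jr.\ \cite{FFP} proved that $\trel(A)=O(n)$ (see also \cite{CSY}), and the mixing bound itself was recently proved by Chen \cite{Chen}. The logarithmic Sobolev constant is more sensitive. Santos, Tripathi and Youssef \cite{STY} showed that it can be of order $n^2$ for a dense monotone set. Their main theorem states that a uniformly random monotone set $A_n$ satisfies $cn\le\tls(A_n)\le Cn$ with high probability, for some universal $c,C>0$. To our knowledge this is the best estimate available. It does not decide whether $\tls(A_n)/n$ converges, or whether the limit is the same as for the cube.

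Our main result answers both questions and gives all the terms of $\tls(A_n)$ that do not tend to zero.

\begin{theorem}\label{thm:main}
Let $A_n$ be uniformly distributed among the monotone subsets of $\Omega_n$. For even $n$, put $\sigma_n=0$. For odd $n$, put $\sigma_n=1$ if $|A_n|<2^{n-1}$ and $\sigma_n=-1$ otherwise. Then
\[
\tls(A_n)-4\log 2\,\Big(n+\sqrt{2n}-\frac12\log_2 n+\frac52+\sigma_n\Big)\longrightarrow 0
\qquad\text{and}\qquad \frac{\trel(A_n)}{n}\longrightarrow 1
\]
in probability. Along odd $n$, we have $\mathbb P(\sigma_n=1)\to1/2$.
\end{theorem}

Thus random monotone censoring asymptotically preserves the spectral gap and multiplies the logarithmic Sobolev constant by $2\log2\approx1.386$. The loss comes only from functions with very high peaks: for functions with $f^2\le e^{n^{1/4}}\E_{\pi_{A_n}}[f^2]$, the inequality holds with constant $(2+o(1))n$ (Proposition~\ref{prop:flat}).

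The term of order $\sqrt n$ distinguishes $A_n$ from the Hamming caps $H_s=\{x:|x|\ge s\}$, where $|x|$ is the number of ones in $x$. Indeed, $\tls(H_{\lfloor n/2\rfloor})=4n\log2+O(\log n)$ (Remark~\ref{rem:cap}). By a theorem of Korshunov \cite{Kor81,Kor03}, the set $A_n$ consists essentially of a cap, a random half of the next layer, and an exponentially small fraction of the layer below that. Each point of this last layer is the center of a star with about $n/2$ leaves. Up to an error $o(1)$, the constant $\tls(A_n)$ is attained by a small perturbation of the top eigenvector of one such star.

For the upper bound we cut a function into pieces according to its size, at a relative cost $O(n^{-2})$ in energy. This is the IMS localization formula (see \cite{Simon}) applied to level sets, in the spirit of \cite{BCLS}. The lowest piece is reflected in the middle layer, as one would do for a Gaussian half-space. The reflection uses the harmonic averaging of \cite{STY}. The intermediate pieces obey a Faber--Krahn inequality, which we derive from Samorodnitsky's nonlinear logarithmic Sobolev inequality \cite{Sam} and a spectral estimate for the random layer. The highest piece has small support, and we reduce it to the stars by completing squares. Related localization phenomena for eigenvalues on the cube appear in \cite{SS,MW}.

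Our second result is deterministic. The proof in \cite{STY} compares a monotone set with a cap and loses a factor of about $2$ for each central layer separating them. We show that the total loss is linear in the number of layers.

\begin{theorem}\label{thm:slab}
Let $\alpha\in(0,1]$, and let $s\ge0$ and $K\ge1$ be integers. Every monotone set with $|A|\ge\alpha2^n$ and $H_{s+K}\subseteq A\subseteq H_s$ satisfies
\[
\tls(A)\le C_\alpha Kn .
\]
Conversely, for large $n$ and every $1\le K\le n/2$, there is such a set with $\alpha=1/4$, $s=\lfloor n/2\rfloor$ and $\tls(A)\ge cKn$, where $c>0$ is universal.
\end{theorem}

The typical order $n$ and the worst-case order $n^2$ found in \cite{STY} are the two ends of this range.

Section~\ref{sec:prelim} collects notation and tools, and Section~\ref{sec:structure} describes the local structure of $A_n$. Sections~\ref{sec:flat}, \ref{sec:FK} and \ref{sec:local} treat the three kinds of pieces. They are combined in Section~\ref{sec:glue} to prove Theorem~\ref{thm:main}. Section~\ref{sec:slab} proves Theorem~\ref{thm:slab}.

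\section{Preliminaries}\label{sec:prelim}

Logarithms are natural unless a base is shown, and $\kappa=2\log2$. We always take $n$ large. Constants $c,C>0$ may depend on fixed parameters such as $\eps,\delta,\alpha$. All constants and all $o(1)$ terms are uniform in the set and the function considered.

Let $E_k=\{x:|x|=k\}$, and write $x\lessdot y$ if $x\sim y$ and $|y|=|x|+1$. Norms and inner products refer to the \emph{counting} measure, $\|\cdot\|$ is the $\ell^2$ norm, and functions on a subset are extended by zero. Put
\[
Q_A(f)=\sum_{x,y\in A,\ x\lessdot y}(f(y)-f(x))^2,\qquad
\ENT_A(f^2)=|A|\Ent_{\pi_A}(f^2)=\sum_{A}f^2\log\frac{f^2}{\E_{\pi_A}[f^2]}.
\]
Then $\rho(A):=\tls(A)/(2n)$ is the best constant in $\ENT_A(f^2)\le\rho(A)Q_A(f)$, and $\rho(\Omega_n)=1$. It is enough to test nonnegative $f$. The formula
\begin{equation}\label{eq:variational}
\ENT_A(f^2)=\inf_{\mu>0}\sum_{A}\Big(f^2\log\frac{f^2}{\mu}-f^2+\mu\Big)
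\end{equation}
has nonnegative summands, so $\ENT_A(f^2)$ increases with $A$. We also write $\Hcal(f)=\sum f^2\log(1/f^2)$. If $f:A\to\R$ has $\|f\|=1$, then $\ENT_A(f^2)=\log|A|-\Hcal(f)$, and Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\Hcal(f)\le2\log\|f\|_1\le\log|\supp f|.
\end{equation}

The up and down operators $Uf(y)=\sum_{x\lessdot y}f(x)$ and $Df(x)=\sum_{y\gtrdot x}f(y)$ are adjoint. For $f$ supported on $E_k$,
\begin{equation}\label{eq:commutator}
\|Df\|^2=\|Uf\|^2+(2k-n)\|f\|^2,\qquad \|Df\|^2\le k(n-k+1)\|f\|^2 .
\end{equation}

We use three known inequalities. First, by \cite[Theorems 3.1 and 4.2]{STY},
\begin{equation}\label{eq:STY}
\rho(A)\le C\quad\text{if $A$ is monotone, $H_{s+3}\subseteq A\subseteq H_s$ and $s\le 2n/3$.}
\end{equation}
Second, by \cite[Theorem 1.6]{FFP},
\begin{equation}\label{eq:FFP}
\|f\|^2\le\alpha^{-1}Q_A(f)\quad\text{if $A$ is monotone, $|A|\ge\alpha2^n$ and $f:A\to\R$ has mean zero.}
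\end{equation}
For the third, let $\mathsf h$ be the binary entropy function and set
\[
I(u)=\log2-\mathsf h\Big(\frac{1-\sqrt u}{2}\Big)=\sum_{j\ge1}\frac{u^j}{2j(2j-1)},\qquad 0\le u\le1 .
\]
The ratio $I(u)/u$ is strictly increasing, $I(1)=\log2$, and $I'(1)=\infty$. Samorodnitsky's inequality \cite[Theorem 1.2]{Sam} (see also \cite{PS}) states that every $F:\Omega_n\to[0,\infty)$ with $\|F\|=1$ satisfies
\begin{equation}\label{eq:sam}
n\log2-\Hcal(F)\le n\,I(1-b^2),\qquad\text{where } b=1-\frac{Q_{\Omega_n}(F)}n=\frac2n\langle F,UF\rangle .
\end{equation}

Finally, let $X_0\lessdot X_1\lessdot\dots\lessdot X_n$ be a uniformly random maximal chain, and let $e_k=(n-k)\binom nk$ be the number of edges between $E_k$ and $E_{k+1}$. For monotone $A$,
\begin{equation}\label{eq:chain}
Q_A(f)=\sum_k e_k\,\E\big[(f(X_{k+1})-f(X_k))^2\one_{\{X_k\in A\}}\big].
\end{equation}
Put $V_l(f)=\E\var(f(X_l)\mid X_{l-1})$.

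\begin{lemma}[Averaging along a chain]\label{lem:chain}\leavevmode
\begin{enumerate}
\item[(a)] Let $1\le k\le l$, $f:E_l\to\R$ and $\bar f_k(x)=\E[f(X_l)\mid X_k=x]$. Then
\[
V_k(\bar f_k)\le V_l(f),\qquad \E(f(X_l)-\bar f_k(X_k))^2\le(l-k)V_l(f).
\]
\item[(b)] Let $A$ be monotone, $f:A\to\R$, and $k\le l\le n/2+a\sqrt n$ with $a>0$ fixed. Then
\[
\binom nk\E\big[(f(X_l)-f(X_k))^2\one_{\{X_k\in A\}}\big]\le C_a\frac{l-k}{n}Q_A(f).
\]
\item[(c)] For such $A$ and $f$, if $k\le n/2+3$ and $1\le R\le\sqrt n$, then
\[
\|f\one_{E_k}\|^2\le C\Big(\frac{\|f\|^2}{R}+\frac RnQ_A(f)\Big)
\]
with a universal constant $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By induction, it suffices to prove the first bound for $k=l-1$. Condition on $X_{l-2}=x$, and let $N$ be the number of zeros of $x$. For distinct zero coordinates $i,j$, let $f_{ij}$ be the value of $f$ at the point obtained by flipping both. The values of $\bar f_{l-1}$ at the upper neighbors of $x$ in directions $i$ and $j$ differ by $\frac1{N-1}\sum_{t\ne i,j}(f_{it}-f_{jt})$. By Cauchy--Schwarz, the conditional variance of $\bar f_{l-1}(X_{l-1})$ is at most
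\[
\frac1{2N(N-1)^2}\sum_{i,j,t\text{ distinct}}(f_{it}-f_{jt})^2=\E\big[\var(f(X_l)\mid X_{l-1})\bigm| X_{l-2}=x\big].
\]
This proves the first bound. The second follows because its left side is $\sum_{i=k+1}^lV_i(\bar f_i)$.

(b) For $k\le i\le l$ we have $\binom nk\le C_a\binom ni\le 3C_ae_i/n$. If $X_k\in A$, the chain stays in $A$ from then on. Apply Cauchy--Schwarz to the $l-k$ increments and use \eqref{eq:chain}.

(c) By (b), $\|f\one_{E_k}\|^2\le C\|f\one_{E_{k+j}}\|^2+CRQ_A(f)/n$ for all integers $1\le j\le R$. Average over $j$.
\end{proof}

\section{Local structure of a random monotone set}\label{sec:structure}

This section isolates the properties of $A_n$ that we need; the later estimates are deterministic. Let
\[
m\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\},\qquad d=n-m .
\]
Call a subset of a layer \emph{sparse} if each of its points is at Hamming distance two from at most one other of its points. Let $\mathcal K_m$ be the family of monotone sets whose minimal elements lie in $E_{m-1}\cup E_m\cup E_{m+1}$, and whose minimal elements in $E_{m-1}$ and in $E_{m+1}$ form sparse sets. Korshunov's theorem \cite{Kor81,Kor03}, restated in \cite[Theorems 5.2 and 5.3]{BET}, implies
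\begin{equation}\label{eq:korshunov}
\mathbb P\big(A_n\in\mathcal K_{\lfloor n/2\rfloor}\cup\mathcal K_{\lceil n/2\rceil}\big)\longrightarrow1 .
\end{equation}

Given a monotone set $A$, put $Z=A\cap E_{m-1}$, and let $\deg^-(y)$ be the number of lower neighbors of $y$ in $A$. Call $y\in E_{m+1}$ \emph{exceptional} if $|\deg^-(y)-n/4|>n/\log n$. All points of $E_{m+1}\setminus A$ are exceptional. Given a sequence $\delta_n\to0$, we say that $A$ is \emph{$m$-regular} if:
\begin{enumerate}
\item[(R1)] $H_{m+2}\subseteq A\subseteq H_{m-1}$;
\item[(R2)] $Z\ne\emptyset$, and every Hamming ball of radius $3$ contains at most two points of $Z$;
\item[(R3)] every point of $\Omega_n$ has at most $\log^3n$ exceptional neighbors;
\item[(R4)] $\|\one_ADg\|^2\le\frac12\|Dg\|^2+\delta_nn^2\|g\|^2$ for every $g$ supported on $E_{m+1}$.
\end{enumerate}
Counting edges to $E_m$ with (R2) and (R3) shows that $Z$ and the set of exceptional points have size $o(|E_m|)$. Also $d\,|A\cap E_m|=\sum_{y\in E_{m+1}}\deg^-(y)$. Hence an $m$-regular set satisfies
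\begin{equation}\label{eq:size}
|A|=|H_{m+1}|+\big(\tfrac12+o(1)\big)|E_m| .
\end{equation}

\begin{proposition}[Regularity]\label{prop:regular}
There is a sequence $\delta_n\to0$ such that, with probability tending to one, $A_n$ is $m$-regular for some $m\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$.
\end{proposition}

\begin{proof}
By \eqref{eq:korshunov}, we may fix $m$ and take $A$ uniform in $\mathcal K_m$. Let $Z'$ be the set of minimal elements of $A$ in $E_{m+1}$, and let $N$ be the set of neighbors of $Z\cup Z'$ in $E_m$. The possible pairs $(Z,Z')$ are the pairs of sparse sets with no point of $Z$ below a point of $Z'$. Given the pair, the minimal elements in $E_m$ form an arbitrary subset of $E_m\setminus N$. So the pair has probability proportional to $2^{-|N|}$. Moreover, we can generate $A$ using independent uniform signs $(\xi(x))_{x\in E_m}$, independent of the pair, by putting $x\in E_m\setminus N$ in $A$ exactly when $\xi(x)=1$.

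\emph{Property (R2).} Deleting a point from a possible pair gives a possible pair and lowers $|N|$ by at least $(n-1)/2$. Thus any $j$ given points all lie in $Z\cup Z'$ with probability at most $2^{-j(n-1)/2}$. A union bound with $j=3$ shows that, with high probability,
\begin{equation}\label{eq:twodefects}
\text{every ball of radius $3$ contains at most two points of $Z\cup Z'$.}
\end{equation}
The case $j=1$ gives $|Z'|\le2^{2n/3}$ with high probability. For such $Z'$, at least half of the points $z\in E_{m-1}$ give a possible pair $(\{z\},Z')$, of weight $2^{-d-1}$ times that of $(\emptyset,Z')$. Therefore $\mathbb P(Z=\emptyset\mid Z')\le2^{d+2}/|E_{m-1}|=o(1)$.

\emph{Properties (R3) and (R1).} Suppose that \eqref{eq:twodefects} holds and (R3) fails. Then some point has $j=\lfloor\log^3n\rfloor-2$ exceptional neighbors outside $Z'$. Each of them has at most four lower neighbors in $N$. Any two share at most one lower neighbor, so discarding the shared ones leaves $j$ disjoint sets of size $n/2+O(j)$. In each set, the number of positive signs differs from its mean by at least $n/(2\log n)$. By Hoeffding's inequality and a union bound, such a configuration exists with probability at most
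\[
2^nn^j\exp(-cjn/\log^2n)=o(1).
\]
Under (R3), each point of $E_{m+2}$ has a lower neighbor in $A$, which gives (R1).

\emph{Property (R4).} On $E_m$ we have $\one_A\le\frac12+\frac12\xi+\one_N$. It suffices to show that $U\one_ND$ and $U\xi D$, acting on functions on $E_{m+1}$, have norm $o(n^2)$ in probability. On $E_m$, the matrix $DU$ is $d$ times the identity plus the adjacency matrix of the Johnson graph, whose edges join points at Hamming distance two. Bounding the norm by the largest row sum and using \eqref{eq:twodefects}, we get
\[
\|U\one_ND\|=\|\one_NDU\one_N\|\le d+2n .
\]

The symmetric matrix $U\xi D$ has the same nonzero eigenvalues as $M=\xi DU$. Hence, for fixed $r\ge2$,
\[
\|U\xi D\|^r\le\max_{x\in E_m}\sum_{x'}|M^r(x,x')| .
\]
Expand $M^r$ as a sum over walks. From a point at Johnson distance $i\le r$ from $x$, the steps that do not increase this distance have total weight $d+md-(m-i)(d-i)=O_r(n)$. The row sum at $x$ is therefore $\Sigma_x+O_r(n^{2r-1})$, where
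\[
\Sigma_x=\sum_{x'}\Big|\sum_{x=x_0,x_1,\dots,x_r=x'}\xi(x_1)\cdots\xi(x_{r-1})\Big| .
\]
Here $x'$ runs over the at most $n^{2r}/(r!)^2$ points at Johnson distance $r$ from $x$, and the inner sum runs over the $(r!)^2$ geodesics. Different geodesics give orthonormal products of signs, so $\E\Sigma_x\le n^{2r}/r!$.

For $1\le i<r$ there are at most $n^{2i}$ points at distance $i$, and changing the sign of one of them changes $\Sigma_x$ by $O_r(n^{2r-2i})$. The squares of these changes sum to $O_r(n^{4r-2})$. The bounded differences inequality \cite{BLM} gives $\mathbb P(\Sigma_x>2n^{2r}/r!)\le e^{-c_rn^2}$. After a union bound over $x$, we obtain $\|U\xi D\|\le(3/r!)^{1/r}n^2$ with high probability. Since $r$ is arbitrary, this completes the proof.
\end{proof}

We record how regularity enters the energy. If $f$ is supported on $A$, then so is $Uf$, and expanding the squares gives
\begin{equation}\label{eq:identity}
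Q_A(f)=d\|f\|^2+\sum_{y\in A}\big(w(y)f(y)^2-2f(y)Uf(y)\big),\qquad w(y)=\deg^-(y)+m-|y| .
\end{equation}
For an $m$-regular set,
\begin{equation}\label{eq:w}
w=1\text{ on }Z,\quad w=\deg^-\text{ on }E_m,\quad w=\deg^--1\text{ on }E_{m+1},\quad w\ge m-\log^3n\text{ on }H_{m+2}.
\end{equation}
Cauchy--Schwarz and (R3) also give, with $0/0=0$,
\begin{equation}\label{eq:exceptional}
\sum_{y\text{ exceptional}}\frac{Uf(y)^2}{\deg^-(y)}\le\|f\|^2\log^3n .
\end{equation}

\section{Log-Sobolev inequality for flat functions}\label{sec:flat}

We show here that functions without high peaks satisfy the inequality with the constant of the full cube. Only (R1) is needed.

\begin{proposition}[Flat functions]\label{prop:flat}
Let $A$ be a monotone set satisfying \emph{(R1)}. If $g:A\to[0,\infty)$ satisfies $\max g^2\le e^{n^{1/4}}\E_{\pi_A}[g^2]$, then
\[
\ENT_A(g^2)\le(1+o(1))\,Q_A(g).
\]
\end{proposition}

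We will reflect $g$ so that its energy and its entropy both double. Put
\[
s=m+2,\qquad R=\lceil n^{2/3}\rceil,\qquad B=\{x:s<|x|\le s+R\},\qquad l^*=2s+1-l .
\]
Note that $|A|=(1+o(1))2^{n-1}$ and $|A\setminus B|=O(n^{-1/2})|A|$.

\begin{lemma}[Reflection]\label{lem:reflection}
Let $A$ be as above, let $g:A\to[0,\infty)$ have mean $\bar g$, and put $Q=Q_A(g)$. Then
\begin{equation}\label{eq:outside}
\sum_A(g-\bar g)^2\le CQ,\qquad \sum_{A\setminus B}(g-\bar g)^2\le Cn^{-1/3}Q .
\end{equation}
Moreover, there is $G:\Omega_n\to[0,\max g]$, equal to $g$ on $B$, such that
\begin{equation}\label{eq:reflection}
Q_{\Omega_n}(G)\le(2+o(1))Q,\qquad \sum_{l=s+1}^{s+R}\binom nl\E\big(g(X_l)-G(X_{l^*})\big)^2\le Cn^{-1/3}Q .
\end{equation}
\end{lemma}

\begin{proof}
Let $u=g-\bar g$ on $A$. By \eqref{eq:STY} and \eqref{eq:FFP}, both $\ENT_A(u^2)$ and $\|u\|^2$ are at most $CQ$. By Lemma~\ref{lem:chain}(c) with parameter $\sqrt n$, the four layers below $B$ contribute at most $Cn^{-1/2}Q$ to $\|u\|^2$. For the layers above $B$, use the entropy inequality
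\[
\sum_Au^2\varphi\le\ENT_A(u^2)+\|u\|^2\log\E_{\pi_A}[e^\varphi]
\]
with $\varphi=n^{1/3}\one_{\{|x|>s+R\}}$. Hoeffding's inequality gives $\E_{\pi_A}[e^\varphi]\le2$, and \eqref{eq:outside} follows.

Let $\chi$ equal $1$ up to $s+R$, vanish from $s+2R$ on, and be linear in between. Put $v(x)=\chi(|x|)u(x)$ on $H_s$. By the triangle inequality,
\[
Q_{H_s}(v)^{1/2}\le Q^{1/2}+\frac{\sqrt n}{R}\|u\|=(1+o(1))Q^{1/2}.
\]
Define $F=v$ on $H_{s+1}$. For $s<l\le s+2R$ and $x\in E_{l^*}$, define $F(x)=\E[v(X_l)\mid X_{l^*}=x]$. Let $F=0$ on the remaining layers, and put $G=\bar g+F$. Each value of $G$ is a convex combination of values of $g$, and $G=g$ on $B$.

Write $V_l=V_l(v)$ and $W_l=\E\big(v(X_l)-\E[v(X_{l+1})\mid X_l]\big)^2$. Then
\[
Q_{H_s}(v)=\sum_{l\ge s}e_l(W_l+V_{l+1}).
\]
The energy $Q_{H_s}(F)$ is the same sum with $W_s$ omitted. For $s<l\le s+2R$ and $k=l^*$, conditioning on $X_{k-1}$ gives
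\[
\E\big(F(X_k)-F(X_{k-1})\big)^2=V_k(F)+\E\big(\E[v(X_l)-v(X_{l+1})\mid X_{k-1}]\big)^2\le V_l+W_l,
\]
by Lemma~\ref{lem:chain}(a) and Jensen's inequality. Since $k=n-l+O(1)$ and $l=n/2+o(n)$, the numbers $e_{k-1}$, $e_{l-1}$ and $e_l$ agree up to a factor $1+o(1)$. Summing gives $Q_{\Omega_n}(F)\le(2+o(1))Q_{H_s}(v)$, which is the first bound in \eqref{eq:reflection}. By Lemma~\ref{lem:chain}(a), the sum in the second bound is at most $2R\sum_{l>s}\binom nlV_l\le CRQ/n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Normalize $\|g\|^2=|A|$. As $\ENT_A(g^2)\le n^{1/4}|A|$, we may assume $Q\le n^{1/4}|A|$. Then \eqref{eq:outside} and $\bar g\le1$ give $\|g\one_{A\setminus B}\|^2=o(|A|)$. Hence $\mu:=2^{-n}\|G\|^2\ge1/3$. Set
\[
\Psi(t)=\big(t^2\log(t^2/\mu)-t^2+\mu\big)^{1/2}.
\]
For $\tau=t^2/\mu\notin\{0,1\}$,
\[
\Psi'(t)^2=\frac{\tau\log^2\tau}{\tau\log\tau-\tau+1}\le C\log(e+\tau).
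\]
So $\Psi$ is $Cn^{1/8}$-Lipschitz on $[0,\max g]$.

Let $Y=\|\Psi(g)\one_B\|$. We have $\binom n{l^*}=(1+o(1))\binom nl$ for $s<l\le s+R$. The Lipschitz bound and \eqref{eq:reflection} therefore give
\[
\|\Psi(G)\one_{\{|x|\le s\}}\|\ge(1-o(1))Y-Cn^{1/8-1/6}Q^{1/2}.
\]
On the other hand, the logarithmic Sobolev inequality of the cube gives
\[
Y^2+\|\Psi(G)\one_{\{|x|\le s\}}\|^2\le\|\Psi(G)\|^2=\ENT_{\Omega_n}(G^2)\le(2+o(1))Q .
\]
It follows that $Y\le(1+o(1))Q^{1/2}$.

It remains to treat $A\setminus B$. By the first bound in \eqref{eq:outside}, $\Psi(\bar g)|B|^{1/2}\le Y+Cn^{1/8}Q^{1/2}$. By the second,
\[
\|\Psi(g)\one_{A\setminus B}\|\le\Psi(\bar g)|A\setminus B|^{1/2}+Cn^{1/8-1/6}Q^{1/2}\le C\big(n^{1/8-1/4}+n^{1/8-1/6}\big)Q^{1/2}.
\]
Now \eqref{eq:variational} yields $\ENT_A(g^2)\le\sum_A\Psi(g)^2\le(1+o(1))Q$.
\end{proof}

\section{Faber--Krahn inequality for small sets}\label{sec:FK}

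The next estimate shows that functions whose support has intermediate size stay strictly below the critical ratio $\kappa=2\log 2$.

\begin{proposition}[Faber--Krahn inequality]\label{prop:FK}
For every $\eps\in(0,1/2)$ there is $c>0$ with the following property. If $A$ is $m$-regular and $f:A\to\R$ satisfies
\begin{equation}\label{eq:support}
|\supp f|\le2^ne^{-h},\qquad n^{1/5}\le h\le(\log2-\eps)n,
\end{equation}
then $\kappa\,Q_A(f)\ge(1+c)h\|f\|^2$.
\end{proposition}

We start with a statement about the cube. Its proof spreads a function over $\sqrt n$ layers, as in the test functions for Hamming balls in \cite{FT}.

\begin{lemma}[Up and down operators on small sets]\label{lem:updown}
For every $\eps\in(0,1/2)$ there is $c\in(0,1/4)$ such that every $f:\Omega_n\to\R$ satisfying \eqref{eq:support} obeys
\[
\max\big(\|Uf\|^2,\|Df\|^2\big)\le\Lambda(h)\|f\|^2,\qquad\Lambda(h)=\frac n2\Big(\frac n2-\frac{(1+c)h}{\kappa}\Big).
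\]
\end{lemma}

\begin{proof}
There is $\theta<1$ such that $I(v)\le\theta v\log2$ on $[0,1-\eps]$. Choose $c$ with $(1+c)\theta<1$ and $(1+c)(1-\eps/\log2)<1-\eps$. Put $u=(1+c)h/(n\log2)$, so that $\Lambda(h)=n^2(1-u)/4$.

Different layers have orthogonal images under $U$, and also under $D$. We may therefore assume that $f\ge0$, $\|f\|=1$ and $\supp f\subseteq E_k$. Exchanging zeros and ones if needed, assume $k\ge n/2$. Then $\|Uf\|\le\|Df\|$ by \eqref{eq:commutator}. Suppose for contradiction that $\|Df\|^2>\Lambda(h)$.

Let $T=\lfloor\sqrt n\rfloor$ and $a_t=\|D^{t+1}f\|/\|D^tf\|$. Pairing $UD^tf$ with $D^{t-1}f$ shows that $\|UD^tf\|\ge a_{t-1}\|D^tf\|$. By \eqref{eq:commutator}, $a_t^2\ge a_{t-1}^2-2t$. Hence
\[
a_t\ge a:=(\Lambda(h)-n)^{1/2},\qquad 0\le t<T .
\]
Take $c_t$ proportional to $\sin\frac{\pi(t+1)}{T+1}$ with $\sum_{t=0}^{T-1}c_t^2=1$, and put
\[
F=\sum_{t=0}^{T-1}c_t\frac{D^tf}{\|D^tf\|}.
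\]
Then $\|F\|=1$ and $\langle F,UF\rangle=\sum_{t\le T-2} c_tc_{t+1}a_t\ge a\cos\frac\pi{T+1}$. So in \eqref{eq:sam} we have $1-b^2\le u+O(1/n)\le1-\eps$, and
\begin{equation}\label{eq:Fupper}
n\log2-\Hcal(F)\le(1+c)\theta h+O(1).
\end{equation}

By \eqref{eq:commutator} again, $k(n-k+1)>\Lambda(h)$, so $(k-n/2)^2\le n^2u/4+n$. Consequently $1\le k/a\le1+C\sqrt u$. Since $\|D^tf\|_1\le k^t\|f\|_1$ and $\|D^tf\|\ge a^t$, inequality \eqref{eq:jensen} gives
\[
\Hcal(F)\le2\log\big(T(k/a)^T\|f\|_1\big)\le n\log2-h+O(\log n+\sqrt h).
\]
As $h\ge n^{1/5}$, this contradicts \eqref{eq:Fupper}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:FK}]
Take $c$ from Lemma~\ref{lem:updown}. We prove the statement with $c/2$. Let $\|f\|=1$, and let $\eta>0$ be a small constant fixed below.

\emph{The case $h\le\eta n$.} In a cap $H_s$, the degree is $n-s$ on $E_s$ and $n$ elsewhere. The inequality $2gUg\le sg^2+(Ug)^2/s$ therefore gives
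\begin{equation}\label{eq:cap}
Q_{H_s}(g)\ge(n-s)\|g\|^2-\frac1s\|Ug\|^2,\qquad g:H_s\to\R .
\end{equation}
We may assume $Q_A(f)\le h$, since $\kappa>1+c$. Let $s=m+2$ and $g=f\one_{H_s}$. Lemma~\ref{lem:chain}(c) with parameter $\eta^{-1/2}$ gives $\|g\|^2\ge1-C\sqrt\eta$, with $C$ universal. Since $n-s-n^2/(4s)=O(1/n)$, inequality \eqref{eq:cap} and Lemma~\ref{lem:updown} yield
\[
\kappa\,Q_A(f)\ge\kappa\,Q_{H_s}(g)\ge(1+c-o(1))(1-C\sqrt\eta)h .
\]
Fix $\eta$ so that this is at least $(1+c/2)h$.

\emph{The case $h>\eta n$.} Now errors of size $o(n)$ are harmless. Write $f_k=f\one_{E_k}$ and use \eqref{eq:identity} and \eqref{eq:w}. By (R2), $\|Uf_{m-1}\|=O(\sqrt n)$, so the terms with $|y|\le m$ sum to at least $-O(\sqrt n)$. A term with $y\in E_{m+1}$ is at least $-f(y)^2-Uf(y)^2/\deg^-(y)$. A term with $y\in H_{m+2}$ is at least $-Uf(y)^2/w(y)$. Using \eqref{eq:exceptional} for the exceptional points, and $\|Uf\|\le n$, we obtain
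\begin{equation}\label{eq:FKmain}
Q_A(f)\ge\frac n2-\frac4n\|Uf_m\|^2-\frac2n\sum_{k>m}\|Uf_k\|^2-o(n).
\end{equation}
The layer $E_m$ has twice the coefficient of the others, and (R4) compensates for this. The support of $g=Uf_m$ has at most $n2^ne^{-h}$ points. By (R4) and Lemma~\ref{lem:updown}, applied with $h-\log n$,
\[
\|g\|^4=\langle f_m,\one_ADg\rangle^2\le\|f_m\|^2\big(\tfrac12\Lambda(h)+o(n^2)\big)\|g\|^2 .
\]
Insert this in \eqref{eq:FKmain}, and apply Lemma~\ref{lem:updown} to the other layers. We get
\[
Q_A(f)\ge\frac n2-\frac2n\Lambda(h)-o(n)=\frac{(1+c)h}{\kappa}-o(n).\qedhere
\]
\end{proof}

\section{Log-Sobolev inequality for localized functions}\label{sec:local}

We now find the best constant for functions with small support. For an $m$-regular set $A$, put
\begin{equation}\label{eq:rhostar}
\lambda_*=d-\sqrt d-1,\qquad h_*=\tfrac12\log(2n),\qquad\rho_*=\frac{\log|A|-h_*}{\lambda_*}.
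\end{equation}
Then $\rho_*\to\kappa$, and $\rho_*>\kappa$ for large $n$. The following test function explains these quantities.

\begin{proposition}[Lower bound]\label{prop:lower}
If $A$ is $m$-regular, then $\rho(A)\ge\rho_*-o(1/n)$.
\end{proposition}

\begin{proof}
Pick $z\in Z$ and let $a=(2d+2)^{-1/2}$. Set $f(z)=2^{-1/2}$. Set $f=a$ on the $d+1$ upper neighbors of $z$, set $f=8a/n$ on the $\binom{d+1}2$ points of $E_{m+1}$ above $z$, and set $f=0$ elsewhere. Then $\|f\|^2=1+O(1/n)$ and
\[
\Hcal(f/\|f\|)=\tfrac12\log2+\tfrac12\log(2d+2)+o(1)=h_*+o(1).
\]
We evaluate the sum in \eqref{eq:identity}. By (R2), all but at most one of the upper neighbors of $z$ have $w=1$, and all have $w\le2$. So $z$ and these neighbors contribute $1-\sqrt{d+1}+o(1)$. On the rest of the support $Uf=2a$, and the average of $w$ is $n/4+o(n)$ by (R3). These points contribute
\[
\binom{d+1}2a^2\,\frac{16-32+o(1)}{n}=-2+o(1).
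\]
Thus $Q_A(f)/\|f\|^2=\lambda_*+o(1)$, and the claim follows.
\end{proof}

\begin{proposition}[Localized functions]\label{prop:local}
For every $\delta\in(0,1)$ there is $\eps\in(0,1/8)$ with the following property. If $A$ is $m$-regular and $f:A\to[0,\infty)$ has $|\supp f|\le e^{\eps n}$, then
\[
\ENT_A(f^2)\le\Big(1+\frac{9\delta}n\Big)\rho_*\,Q_A(f).
\]
\end{proposition}

Away from the stars, spreading a function saves little energy compared with the entropy it costs. This is the content of the next lemma.

\begin{lemma}[Entropy controls the up operator]\label{lem:hopping}
For every $\eta\in(0,1)$ there is $\eps>0$ such that every $g:\Omega_n\to[0,\infty)$ with $\|g\|\le1$ and $|\supp g|\le e^{\eps n}$ satisfies
\[
\|Ug\|^2\le\eta n\,\Hcal(g)+6n\log n\,\|g\|^2 .
\]
\end{lemma}

\begin{proof}
We first show that, if $f\ge0$ is supported on a nonempty set $S$ with $|S|\le e^{\eps n}$, then
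\begin{equation}\label{eq:setbound}
\|Uf\|^2\le\frac\eta3\,n\log\big((n+1)|S|\big)\|f\|^2 .
\end{equation}
We may assume that $f$ is a unit vector on one layer and that $Uf\ne0$. The unit vector $F=(f+Uf/\|Uf\|)/\sqrt2$ has $b=\|Uf\|/n$ in \eqref{eq:sam}. By \eqref{eq:jensen},
\[
\log2-I(1-b^2)\le\frac1n\log\big((n+1)|S|\big)\le2\eps .
\]
If $\eps$ is small, then so is $b$. Since $I'(1)=\infty$, the left side is then at least $3b^2/\eta$. This proves \eqref{eq:setbound}.

For $j\ge0$, let $S_j=\{n^{-j-1}<g\le n^{-j}\}$ and $g_j=g\one_{S_j}$. Expand $\|Ug\|^2=\sum_{i,j}\langle g_i,DUg_j\rangle$. If $j\ge i+2$, $x\in S_i$ and $x'\in S_j$, then $g(x')\le g(x)/n$. The row sums of $DU$ are at most $n^2$, so the terms with $|i-j|\ge2$ contribute at most $2n\|g\|^2$. The other terms contribute at most $3\sum_j\|Ug_j\|^2$. Since $|S_j|\le n^{2j+2}$, we have
\[
\log\big((n+1)|S_j|\big)\le\log(1/g(x)^2)+4\log n,\qquad x\in S_j .
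\]
Applying \eqref{eq:setbound} to each $g_j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Take $\eps<1/8$ from Lemma~\ref{lem:hopping} with $\eta=\delta/20$. Let $\|f\|=1$ and $\gamma=1/\rho_*\in[1/2,1]$. We will prove
\begin{equation}\label{eq:freeenergy}
Q_A(f)+\gamma\Hcal(f)\ge\lambda_*+\gamma h_*-3\delta .
\end{equation}
By \eqref{eq:rhostar}, this says that $\ENT_A(f^2)\le\rho_*(Q_A(f)+3\delta)$. Since $\Hcal(f)\le n/8$, it also gives $Q_A(f)\ge n/3$, and the proposition follows.

\emph{Step 1: reduction to stars.} For $z\in Z$, let $P_z$ be the set of upper neighbors of $z$ with no other lower neighbor in $A$. By (R2), $|P_z|\in\{d,d+1\}$. The stars $S_z=\{z\}\cup P_z$ are disjoint, and $w=1$ on them. Put
\[
P=\bigcup_{z\in Z}P_z,\qquad p=f\one_P,\qquad g=f\one_{A\setminus(Z\cup P)} .
\]
Subtract $d-\sqrt d$ from \eqref{eq:identity}. At each $y\notin Z\cup P$, keep $\frac12\sqrt d\,f(y)^2$ and complete the square in the rest. This gives
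\begin{equation}\label{eq:reduction}
Q_A(f)-d+\sqrt d\ge\sum_{z\in Z}\Big((1+\sqrt d)\|f\one_{S_z}\|^2-2f(z)\sum_{x\in P_z}f(x)\Big)+\frac{\sqrt d}2\|g\|^2-\Gamma,
\end{equation}
where
\[
\Gamma=\sum_{y\in A\setminus(Z\cup P)}\frac{Uf(y)^2}{w(y)+\sqrt d/2}.
\]

\emph{Step 2: the bound on $\Gamma$.} If $y\in E_m\setminus P$, then $Uf(y)=0$ unless $y$ is a common neighbor of two points of $Z$. Each $z$ has at most one such neighbor, so these terms total $O(n^{-1/2})$. On $H_{m+2}$ we have $Uf=Ug$. On $E_{m+1}$ we use
\[
(Uf)^2\le(1+\delta)(Up)^2+\frac2\delta(Ug)^2 .
\]
Each $y\in E_{m+1}$ has at most four lower neighbors in $P$. By (R3), the terms with $(Up)^2$ at exceptional points total $O(n^{-1/2}\log^3n)$. The terms with $(Ug)^2$ at exceptional points are bounded by \eqref{eq:exceptional}. At all other points of $H_{m+1}$, the denominator is at least $(1/4-o(1))n$.

Next we bound $\|Up\|$. A point $x\in P_z$ is at distance two from at most $d$ other points of $P_z$. If it is at distance two from a point of $P_{z'}$ with $z'\ne z$, then $z'$ is at distance three from $x$. By (R2) there is at most one such $z'$, and at most two of its upper neighbors are at distance two from $x$. So the row sums of $\one_PDU\one_P$ are at most $2d+2$, and $\|Up\|^2\le(2d+2)\|p\|^2$. Altogether,
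\begin{align}
\Gamma&\le(4+4\delta)\|p\|^2+\frac{10}{\delta n}\|Ug\|^2+\frac{2\log^3n}{\delta}\|g\|^2+o(1)\notag\\
&\le(4+4\delta)\|p\|^2+\tfrac12\Hcal(g)+C\|g\|^2\log^3n+o(1),\label{eq:Gamma}
\end{align}
where the second line uses Lemma~\ref{lem:hopping}.

\emph{Step 3: one star.} For a unit vector $\phi\ge0$ on $S_z$, put
\[
\mathcal J(\phi)=1+\sqrt d-2\phi(z)\sum_{x\in P_z}\phi(x)-(4+4\delta)\|\phi\one_{P_z}\|^2+\gamma\Hcal(\phi).
\]
We claim that
\begin{equation}\label{eq:star}
\mathcal J(\phi)\ge-1+\gamma h_*-2\delta-o(1).
\end{equation}
Let $q=|P_z|$. The only positive adjacency eigenvalue of the star is $\sqrt q=\sqrt d+o(1)$. Its unit eigenvector $\phi_*$ equals $2^{-1/2}$ at $z$ and $(2q)^{-1/2}$ on $P_z$. Hence
\[
2\phi(z)\sum_{x\in P_z}\phi(x)\le\sqrt q\,\langle\phi,\phi_*\rangle^2\le\sqrt q\,\big(1-\tfrac12\|\phi-\phi_*\|^2\big).
\]
If $\|\phi-\phi_*\|\ge n^{-1/8}$, then $\mathcal J(\phi)\ge cn^{1/4}$, which is enough. Otherwise the distributions $\phi^2$ and $\phi_*^2$, on at most $n$ points, are within $n^{-1/8}$ in total variation. Their entropies then differ by $O(n^{-1/8}\log n)$. So $\Hcal(\phi)=h_*+o(1)$ and $\|\phi\one_{P_z}\|^2=\frac12+o(1)$, and \eqref{eq:star} follows.

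\emph{Step 4: summation.} Let $\mu_z=\|f\one_{S_z}\|^2\le1$, and put $\phi_z=f\one_{S_z}/\sqrt{\mu_z}$ when $\mu_z>0$. Then $\Hcal(f)\ge\Hcal(g)+\sum_z\mu_z\Hcal(\phi_z)$ and $\Hcal(g)\ge0$. By \eqref{eq:reduction} and \eqref{eq:Gamma},
\[
Q_A(f)+\gamma\Hcal(f)-d+\sqrt d\ge\sum_z\mu_z\mathcal J(\phi_z)+\frac{\sqrt d}4\|g\|^2-o(1).
\]
Since $\sum_z\mu_z+\|g\|^2=1$ and $\sqrt d/4\ge\gamma h_*$, inequality \eqref{eq:star} implies \eqref{eq:freeenergy}.
\end{proof}

\section{The log-Sobolev constant of a regular set}\label{sec:glue}

It remains to combine the three estimates with a relative error $o(1/n)$.

\begin{theorem}[Regular sets]\label{thm:regular}
If $A$ is $m$-regular, then $\rho(A)=\rho_*+o(1/n)$.
\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{prop:lower}. For the upper bound, fix $\delta\in(0,1)$. Take $\eps$ from Proposition~\ref{prop:local}, then $c$ from Proposition~\ref{prop:FK}, and then $\beta\in(0,1/4)$ with $(1+\beta)^4\le1+c$. Put
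\[
h_j=(1+\beta)^{j-J}(\log2-\eps)n,\qquad1\le j\le J+1,
\]
where $J$ is the largest integer for which $h_1\ge n^{1/5}$. Then $h_2\le2n^{1/5}$.

Define $\phi_0,\dots,\phi_J$ on $[0,\infty)$ as follows. Let $\phi_0(t)=t$ when $\log t^2\le h_1$, and $\phi_J(t)=t$ when $\log t^2\ge h_{J+1}$. When $h_j\le\log t^2\le h_{j+1}$, let
\[
\phi_{j-1}(t)=t\cos\theta,\qquad\phi_j(t)=t\sin\theta,\qquad\theta=\frac\pi2\cdot\frac{\log t^2-h_j}{\beta h_j}.
\]
All unspecified values are zero. These functions are continuous and $\sum_i\phi_i(t)^2=t^2$. On the $j$-th interval, $\sum_i\phi_i'(t)^2=1+\pi^2/(\beta h_j)^2$. This is at most $1+\beta$ for every $j$, and it is $1+O(n^{-2})$ for $j=J$. So, almost everywhere,
\[
\frac1{1+\beta}\sum_{j<J}(\phi_j')^2+(\phi_J')^2\le1+O(n^{-2}).
\]

Let $f:A\to[0,\infty)$ have $\|f\|^2=|A|$, and put $f_j=\phi_j\circ f$. Applying the last bound along each edge gives
\begin{equation}\label{eq:IMS}
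\frac1{1+\beta}\sum_{j<J}Q_A(f_j)+Q_A(f_J)\le\big(1+O(n^{-2})\big)Q_A(f).
\end{equation}
For the entropy, write $\ENT_A(f^2)=\sum_j\sum_Af_j^2\log f^2$. On the support of $f_0$ we have $f_0^2\log(f^2/f_0^2)\le f^2-f_0^2=f_1^2$. Likewise $f_J^2\log(f^2/f_J^2)\le f_{J-1}^2$. For $j<J$, we have $\log f^2\le h_{j+2}$ on the support of $f_j$. Therefore
\begin{equation}\label{eq:split}
\ENT_A(f^2)\le\sum_Af_0^2\log f_0^2+\sum_{j=1}^{J-1}(h_{j+2}+2)\|f_j\|^2+\sum_Af_J^2\log f_J^2 .
\end{equation}
Note that $\sum_Af_j^2\log f_j^2\le\ENT_A(f_j^2)$, because $\|f_j\|^2\le|A|$. Also $|\supp f_j|\le2^ne^{-h_j}$ for $j\ge1$, by Markov's inequality.

In particular $|\supp f_J|\le e^{\eps n}$. By Proposition~\ref{prop:local}, the last term of \eqref{eq:split} is at most $(1+9\delta/n)\rho_*Q_A(f_J)$. By Proposition~\ref{prop:FK}, the middle terms satisfy
\[
(h_{j+2}+2)\|f_j\|^2\le(1+\beta)^3h_j\|f_j\|^2\le\frac{\kappa}{1+\beta}Q_A(f_j).
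\]
If $\|f_0\|^2\ge n^{-2}|A|$, then Proposition~\ref{prop:flat} applies to $f_0$, since $n^2e^{h_2}\le e^{n^{1/4}}$. As $\kappa/(1+\beta)>1$, the first term of \eqref{eq:split} is then at most $\frac\kappa{1+\beta}Q_A(f_0)$. If instead $\|f_0\|^2<n^{-2}|A|$, that term is at most
\[
h_2n^{-2}|A|\le Cn^{-2}\sum_{j=1}^Jh_j\|f_j\|^2=O(n^{-2})\,Q_A(f),
\]
by Proposition~\ref{prop:FK} and \eqref{eq:IMS}.

Since $\kappa\le\rho_*$, these bounds and \eqref{eq:IMS} give $\rho(A)\le(1+9\delta/n)\rho_*+O(n^{-2})$. As $\delta$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:regular}, we may assume that $A=A_n$ is $m$-regular. For odd $n$ we have $|H_{(n+1)/2}|=2^{n-1}$, so \eqref{eq:size} shows that $|A|\ne2^{n-1}$ and $\sigma_n=2m-n$. The last equality also holds for even $n$. Consequently
\begin{align*}
\log|A|-h_*&=\big(n-\tfrac12\log_2n-\tfrac32\big)\log2+o(1),\\
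2\lambda_*&=n-\sqrt{2n}-2-\sigma_n+o(1).
\end{align*}
The second line gives $n/(2\lambda_*)=1+\sqrt{2/n}+(4+\sigma_n)/n+o(1/n)$. By Theorem~\ref{thm:regular},
\[
\tls(A)=2n\rho_*+o(1)=4\log2\,\Big(n+\sqrt{2n}-\frac12\log_2n+\frac52+\sigma_n\Big)+o(1).
\]
The involution $A\mapsto\{(1,\dots,1)-x:x\notin A\}$ preserves monotonicity and replaces $|A|$ by $2^n-|A|$. Hence $\mathbb P(\sigma_n=1)\to1/2$ along odd $n$.

Finally, let $u:A\to\R$ have mean zero, apply Proposition~\ref{prop:flat} to $1+tu$, and let $t\to0$. This gives $2\|u\|^2\le(1+o(1))Q_A(u)$, that is, $\trel(A)\le(1+o(1))n$. By (R1), the first coordinate has variance $\frac14-o(1)$ under $\pi_A$. Its Dirichlet form is at most $1/(4n)$, so $\trel(A)\ge(1-o(1))n$.
\end{proof}

\begin{remark}\label{rem:cap}
The same argument gives $\tls(H_m)=4n\log2+O(\log n)$. Proposition~\ref{prop:flat} applies to $H_m$, and the conclusion of Proposition~\ref{prop:FK} follows from \eqref{eq:cap} and Lemma~\ref{lem:updown}. For unit vectors $f\ge0$ with $|\supp f|\le e^{\eps n}$, inequality \eqref{eq:cap} and Lemma~\ref{lem:hopping} give $Q_{H_m}(f)+\frac12\Hcal(f)\ge n/2-O(\log n)$. So the upper bound in Theorem~\ref{thm:regular} holds with $\kappa+O(n^{-1}\log n)$ in place of $\rho_*$. The indicator of a point of $E_m$ gives the lower bound.
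\end{remark}

\section{Monotone sets in a wide slab}\label{sec:slab}

In this section we prove Theorem~\ref{thm:slab}. As in \cite{STY}, we extend a function to a cap. We average over all layers of the slab at once, and we extend the resulting error by zero. The cost of the second step is controlled by the following lemma, in which
\[
\Delta u(x)=\sum_{y\gtrdot x}(u(x)-u(y)),\qquad x\in A .
\]
For monotone $A$, Cauchy--Schwarz gives $\|\Delta u\|^2\le nQ_A(u)$.

\begin{lemma}[Extension by zero]\label{lem:zero}
If $A$ is monotone and $u:A\to\R$, then
\[
Q_{\Omega_n}(u)-Q_A(u)\le\sum_{x\in A}(2|x|-n)u(x)^2+2\langle u,\Delta u\rangle .
\]
\end{lemma}

\begin{proof}
The left side equals
\[
\sum_{x\in A}\big(|x|-\deg^-(x)\big)u(x)^2=\sum_{x\in A}(2|x|-n)u(x)^2+\sum_{x\in A}\sum_{y\gtrdot x}\big(u(x)^2-u(y)^2\big).
\]
Now use $a^2-b^2\le2a(a-b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slab}]
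By Hoeffding's inequality, $s\le n/2+C\sqrt n$. Let $f:A\to\R$ and $Q=Q_A(f)$. In view of \eqref{eq:variational} and \eqref{eq:STY}, the upper bound follows if $f$ has an extension to $H_s$ with energy at most $CKQ$. In constructing it, we may subtract a constant and assume that $f$ has mean zero.

\emph{The case $K\ge\sqrt n$.} Extend $f$ by zero. To estimate the energy, let $\chi$ equal $1$ up to $s+K$, vanish from $s+2K$ on, and be linear in between. Put $u(x)=\chi(|x|)f(x)$. By \eqref{eq:FFP},
\[
\|u\|^2\le CQ,\qquad Q_A(u)\le2Q+2nK^{-2}\|f\|^2\le CQ .
\]
We have $u=f$ on every edge leaving $A$, and $2|x|-n\le CK$ on the support of $u$. Lemma~\ref{lem:zero} gives
\[
Q_{\Omega_n}(f)-Q=Q_{\Omega_n}(u)-Q_A(u)\le C(K+\sqrt n)Q\le CKQ .
\]

\emph{The case $K<\sqrt n$.} Let $r=s+K+1$. Put $F=f$ on $H_r$, and $F(x)=\E[f(X_r)\mid X_k=x]$ for $x\in E_k$ with $s\le k<r$. Since $H_{r-1}\subseteq A$, Lemma~\ref{lem:chain}(a) gives, for these $k$,
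\[
\E\big(F(X_{k+1})-F(X_k)\big)^2=V_{k+1}(F)\le V_r(f)\le Q/e_{r-1}.
\]
As $e_k\le Ce_{r-1}$, it follows that $Q_{H_s}(F)\le CKQ$.

Let $u=f-F$ on $A$. Then $u$ vanishes on $H_r$ and $Q_A(u)\le CKQ$. Lemma~\ref{lem:chain}(b), summed over the $K+1$ layers, gives $\|u\|^2\le CK^2Q/n$. Below level $r$ we have $\Delta F=0$, so
\[
\langle u,\Delta u\rangle=\langle u,\Delta f\rangle\le\|u\|\sqrt{nQ}\le CKQ .
\]
Also $\sum_x(2|x|-n)u(x)^2\le C\sqrt n\,\|u\|^2\le CKQ$. By Lemma~\ref{lem:zero}, $Q_{\Omega_n}(u)\le CKQ$. Thus $F+u$ is the required extension.

\emph{Optimality.} Let $s=\lfloor n/2\rfloor$. For an integer $k\le n/4$ chosen below, put
\[
A=H_{s+K}\cup\{x\in H_s:\ x_1=1\ \text{ or }\ x_2=\dots=x_{k+1}=1\}.
\]
This set is monotone and has density at least $1/4$. Consider the subcube
\[
T=\{x:\ x_1=0,\ x_2=\dots=x_{k+1}=1\}.
\]
It has dimension $N=n-k-1$, and its middle is at weight $(n+k-1)/2$. Choose $L$ consecutive layers of $T$ with weights in $[s,s+K)$, and let $M$ be their largest distance from the middle of $T$. Let $f$ be the unit vector that is constant on each of these layers, has norm proportional to $\sin\frac{\pi i}{L+1}$ on the $i$-th one, and vanishes elsewhere.

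Each point of $\supp f$ has exactly one neighbor in $A\setminus T$, obtained by flipping $x_1$. Hence
\[
Q_A(f)\le1+Q_T(f)\le1+N-2\sqrt{N^2/4-M^2}\,\cos\frac\pi{L+1}\le C\Big(1+\frac{M^2}n+\frac n{L^2}\Big).
\]
On the other hand, \eqref{eq:jensen} gives $\ENT_A(f^2)\ge\log(|A|/|T|)\ge(k-1)\log2$.

If $K\le\sqrt n$, take $k=\lfloor n/(4K)\rfloor$ and $L=K$. Then $M=O(n/K)$ and $Q_A(f)=O(n/K^2)$. If $K>\sqrt n$, take $k=\lfloor K/2\rfloor$, and use the $L=\lfloor\sqrt n/4\rfloor$ layers starting at weight $s+\lfloor k/2\rfloor$. Then $M=O(\sqrt n)$ and $Q_A(f)=O(1)$. In both cases $\rho(A)\ge cK$.
\end{proof}

\end{document}
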